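\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bX}{\boldsymbol{\mathrm{X}}}
\newcommand{\bY}{\boldsymbol{\mathrm{Y}}}
\newcommand{\curlb}{\boldsymbol{\mathrm{curl}}_\beta\,}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Esp}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\LARGE Guided modes without cut-off\\[4pt] in microstructured optical fibres}\\[14pt]
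\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} We study Maxwell's equations in a fibre made of a bounded core and of an infinite periodic cladding, with arbitrary contrasts. Lee, Avniel and Johnson gave a sufficient condition for such a fibre to guide light at arbitrarily long wavelengths, and asked for a necessary one. We show that their condition is not necessary and that the answer is governed by the electrostatic polarizability of the core inside the cladding. First we treat homogeneous claddings. Then we prove, for every periodic cladding, that a positive polarizability rules out a cut-off. When the cladding is birefringent or has a rotational symmetry of order at least three, we obtain the converse, the exact number of modes without cut-off and their exponentially small distance to the essential spectrum, provided that the polarizability is non-degenerate.

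\section{Introduction}

A hollow metallic pipe does not transmit waves which are too long. A dielectric rod behaves differently: its two fundamental modes exist at all wavelengths, although they spread very far outside the rod \cite{SnLo83}. For microstructured fibres, where the cladding is a periodic array of holes \cite{BiKR97}, the matter is less clear. Computations with finitely many holes exhibit a transition which looks like a cut-off of the fundamental mode \cite{Kuhl02}. For an infinite cladding, the numerical and asymptotic study \cite{Wilc05} indicates on the contrary that this mode persists, exponentially close to the modes of the cladding.

In mathematical terms, one fixes the wavenumber $\beta>0$ along the axis and looks for eigenvalues of a self-adjoint operator below its essential spectrum. Long wavelengths correspond to $\beta\to0$. For the scalar wave equation with a homogeneous cladding, this is the weak coupling problem for a Schr\"odinger operator in $\R^2$, and the sign of the integral of the potential decides \cite{Simo76}. For Maxwell's equations the coupling is not weak. Indeed, the permittivity appears in the divergence condition, so that the core distorts the field by a quantity of order one however long the wave is. Bamberger and Bonnet \cite{BaBo90} proved, for homogeneous claddings, that an integral condition on the inverse of the permittivity guarantees two modes without cut-off. The thresholds of such waveguides were further analysed in \cite{JoPo95}.

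Periodic claddings were addressed by Lee, Avniel and Johnson \cite{LeAJ08}. Denote by $\eps$ and $\eps_c$ the permittivities of the fibre and of the cladding. Their result is that a guided mode exists if
\begin{equation}\label{LAJ}
\int_{\R^2}(\eps_c^{-1}-\eps^{-1})\,|\bD_c|^2\,dx>0,
\end{equation}
where $\bD_c$ is the displacement field of the lowest mode of the cladding. They asked whether the long-wave limit of (\ref{LAJ}) is necessary for the absence of cut-off, suspected that it is not, and raised the problem of modifying it into a necessary condition. To our knowledge, this problem has remained open.

The purpose of this article is to solve it, up to two borderline situations described in Section \ref{SecConclusion}. The relevant quantity is a quadratic form $\Pol$ on $\Cplx^2$, the polarizability of the core, restricted to the polarizations which travel most slowly in the homogenized cladding. We prove that each positive eigenvalue of this restriction produces exactly one mode without cut-off, and that negative eigenvalues produce none. We also establish the exponential law predicted in \cite{Wilc05}, with an explicit constant. The analysis combines two ingredients.
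\begin{enumerate}
\item Near the core, we add to the mode of the cladding the electrostatic field scattered by the core. This is what (\ref{LAJ}) misses.
\item We split any admissible field into a packet of long Bloch waves and a remainder. The splitting is exactly orthogonal for the energy of the cladding. This matters because the effect to be detected is smaller than any power of $\beta$, so that no error can be tolerated on the position of the essential spectrum.
\end{enumerate}

The article is organized as follows. The operator is defined in Section \ref{SecSetting} and the polarizability in Section \ref{SecPol}. Section \ref{SecHomo} deals with homogeneous claddings. The main results, Theorems \ref{ThmExist} and \ref{ThmCount}, are stated and proved in Sections \ref{SecPer} and \ref{SecCount}. We end with some open questions and with an Appendix containing the computation of an integral.

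\section{The operator of the fibre}\label{SecSetting}

Denote by $x=(x_1,x_2)$ the coordinates in the cross-section. The magnetic permeability is equal to one. The permittivities $\eps$, $\eps_c$ are real functions of $\mL^\infty(\R^2)$ with a positive lower bound. We assume that $\eps_c$ is periodic with respect to a lattice $\Lambda$ and that $\eps=\eps_c$ outside a disk $B$. We set $a\coloneqq1/\eps$ and $a_c\coloneqq1/\eps_c$. The mean value of a periodic function $u$ is written $\langle u\rangle$, and $(\cdot,\cdot)$ is the Hermitian product of $\Cplx^2$ or $\Cplx^3$. For two-component vectors, $\xi\wedge v\coloneqq\xi_1v_2-\xi_2v_1$.

For $\beta>0$, the operators $\curlb$ and $\div_\beta$ are obtained from the usual ones by replacing $\partial_3$ with $i\beta$. In the space
\[
\bX_\beta\coloneqq\{\bH\in\mL^2(\R^2)^3\,|\,\div_\beta\bH=0\},
\]
let $A_\beta$ be the self-adjoint operator associated with the form $\int a|\curlb\bH|^2dx$ of domain $\bX_\beta\cap\mH^1(\R^2)^3$. Define $A^c_\beta$ in the same way from $a_c$ and set
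\[
\lambda_c(\beta)\coloneqq\inf\sigma(A^c_\beta),\qquad\tau_c\coloneqq\lambda_c(\beta)/\beta^2.
\]

It is classical that $A_\beta$ has no essential spectrum below $\lambda_c(\beta)$. Indeed, a normalized singular sequence $(\bH_n)$ for a value $\lambda$ is bounded in $\mH^1$, and so tends to zero in $\mL^2_{\rm loc}$. Testing the equation with $\chi^2\bH_n$, where $\chi$ is a cut-off function equal to one on $B$, we find that $\curlb\bH_n\to0$ in $\mL^2(B)$. Hence $\lambda=\lim\int a_c|\curlb\bH_n|^2dx\ge\lambda_c(\beta)$.

We call \emph{guided modes} the eigenfunctions of $A_\beta$ associated with its eigenvalues $\lambda_1(\beta)\le\lambda_2(\beta)\le\dots$ located below $\lambda_c(\beta)$. Their number, counted with multiplicity, is denoted by $N(\beta)$. The fibre has \emph{no cut-off} if $N(\beta)\ge1$ for all small enough $\beta>0$.

It will be convenient to work with the displacement field. Write $\hat u(\xi)=\int u(x)e^{-i\xi\cdot x}dx$. The map $\bH\mapsto\bD=\curlb\bH$ is a bijection from $\bX_\beta\cap\mH^1(\R^2)^3$ onto $\bX_\beta$, and $|\hat\bD|^2=(|\xi|^2+\beta^2)|\hat\bH|^2$. For $\bD\in\bX_\beta$ and $\tau\ge0$, set
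\begin{equation}\label{Defq}
q_\tau(\bD)\coloneqq\int_{\R^2}a|\bD|^2\,dx-\tau\int_{\R^2}\frac{\beta^2}{|\xi|^2+\beta^2}\,|\hat\bD|^2\,\frac{d\xi}{4\pi^2},
\end{equation}
and define $q^c_\tau$ by replacing $a$ with $a_c$. By the min-max principle, the number of eigenvalues of $A_\beta$ less than $\tau\beta^2$, for $\tau\le\tau_c$, is the maximal dimension $n_-(q_\tau)$ of a subspace where $q_\tau$ is negative definite. Besides, $\tau_c$ is the largest $\tau$ such that $q^c_\tau\ge0$.

\section{The polarizability of the core}\label{SecPol}

We start with the cladding alone. For $v\in\Cplx^2$, let $D_v$ be the minimizer of $\langle a_c|D|^2\rangle$ among the periodic divergence free fields $D:\R^2\to\Cplx^2$ such that $\langle D\rangle=v$. The relation
\[
(\alpha v,v)=\langle a_c|D_v|^2\rangle
\]
defines a real positive definite matrix $\alpha$, whose inverse is the homogenized transverse permittivity (see \textit{e.g.} \cite{Milt02}). We introduce the notation
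\[
\tau_0\coloneqq\min\sigma(\alpha),\qquad\Esp\coloneqq\ker(\alpha-\tau_0)\subset\Cplx^2,\qquad\eps_t\coloneqq1/\tau_0,\qquad\eps_z\coloneqq\langle\eps_c\rangle.
\]

Next we insert the core. For a divergence free field $R\in\mL^2(\R^2)^2$, set
\[
\mathcal J(v,R)\coloneqq\int_{\R^2}a_c|R|^2\,dx+\int_B(a-a_c)|D_v+R|^2\,dx.
\]
The part of $\mathcal J$ which is quadratic in $R$ is $\int a|R|^2dx$. Therefore $\mathcal J(v,\cdot)$ has a unique minimizer $R_v$, which depends linearly on $v$. This is, in dual form, the corrector associated with a local defect in a periodic medium \cite{BlLL12}. We define the \emph{polarizability} by $\Pol(v)\coloneqq-\mathcal J(v,R_v)$. Completing the square gives
\begin{equation}\label{Square}
\mathcal J(v,R)=-\Pol(v)+\int_{\R^2}a|R-R_v|^2\,dx.
\end{equation}
In particular, for $R=0$ we get
\begin{equation}\label{PolLower}
\Pol(v)=\int_B(a_c-a)|D_v|^2\,dx+\int_{\R^2}a|R_v|^2\,dx.
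\end{equation}
For $v\in\Esp$, the first term is the long-wave limit of the integral in (\ref{LAJ}).

\begin{remark}\label{RmkElec}
The Euler equation for $R_v$ says that the electric fields $E_v\coloneqq a_cD_v$ and $E\coloneqq a(D_v+R_v)$ differ by a square integrable gradient. It leads to the familiar expression $\Pol(v)=\int_B(\eps-\eps_c)(E,E_v)\,dx$. Thus $\Pol$ is computed by solving scalar electrostatic problems in the plane.
\end{remark}

\section{Fibres with a homogeneous cladding}\label{SecHomo}

When $\eps_c$ is constant, we have $D_v=v$, $\Esp=\Cplx^2$ and $\tau_c=a_c$. This situation is close to the ones studied in \cite{BaBo90,JoPo95}. We present it first because the role of $R_v$ appears in a few lines.

\begin{proposition}\label{PropHomo}
Assume that $\eps_c$ is constant and that $\eps\not\equiv\eps_c$. Let $n$ be the number of non-negative eigenvalues of $\Pol$. Then $N(\beta)\ge n$ for all $\beta>0$, and $N(\beta)=n$ for $\beta$ small enough.
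\end{proposition}

\begin{proof}
We use slowly decaying test fields as in \cite{BaBo90}, together with a static correction. A correction of this type is used for closed waveguides in \cite[\S6.2]{BoCF25}. Choose $\chi_j\in\mathscr{C}^\infty_0(\R^2)$ with $\chi_j=1$ on $B$ and $\|\nabla\chi_j\|_{\mL^2}\to0$, which is possible in dimension two. For $v\in\Cplx^2$, the fields
\[
\bD_j\coloneqq(\chi_jv,\ i\beta^{-1}v\cdot\nabla\chi_j),\qquad\bR\coloneqq(R_v,0)
\]
belong to $\bX_\beta$. The form $q^c_{\tau_c}$ is the Fourier multiplier $a_c|\xi|^2/(|\xi|^2+\beta^2)$, so that $q^c_{\tau_c}(\bD_j)\to0$. It follows that
\[
\lim_{j\to\infty}q_{\tau_c}(\bD_j+\bR)=-\Pol(v)-a_c\int_{\R^2}\frac{\beta^2}{|\xi|^2+\beta^2}\,|\hat R_v|^2\,\frac{d\xi}{4\pi^2}.
\]
If $R_v=0$, then $(a-a_c)v$ is orthogonal to all divergence free fields. This means that $\widehat{(a-a_c)}(\xi)\,\xi\wedge v=0$, which forces $v=0$. The limit above is therefore negative definite on the space of dimension $n$ spanned by the eigenvectors of $\Pol$ with non-negative eigenvalues. This proves that $N(\beta)\ge n$. The opposite inequality is a particular case of Theorem \ref{ThmCount} below.
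\end{proof}

Let us give an example. Take $\eps=3$ for $|x|^2<1/2$ and $\eps=1$ for $1/2<|x|^2<1$. This coated cylinder has the same polarizability as the unit disk filled with the permittivity $5/3$ (see \cite[Chap.\,7]{Milt02}). Thus the fibre has no cut-off if and only if $\eps_c\le5/3$. Condition (\ref{LAJ}) requires $\eps_c<3/2$, whereas the scalar model would predict the threshold $\eps_c=2$.

\section{Fibres with an arbitrary periodic cladding}\label{SecPer}

\subsection{A criterion for the absence of cut-off}

\begin{theorem}\label{ThmExist}
If $\Pol$ is positive definite on $\Esp$, then the fibre has no cut-off.
\end{theorem}

The proof is given in \S\ref{ParaProofExist}. Before that, we answer the first question of \cite{LeAJ08}.

\begin{proposition}\label{PropNotNec}
For every periodic cladding, there is a core such that the fibre has no cut-off and $\int(a_c-a)|D_v|^2dx<0$ for all $v\ne0$.
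\end{proposition}

\begin{proof}
Take $B$ containing a period cell and set
\[
a=a_c\Big(1+\eta\,1_B+\tfrac12\psi_j\Big),\qquad\psi_j\coloneqq1_B\cos(jx_1)\cos(jx_2),\qquad0<\eta<1/10.
\]
As $j\to\infty$, the first term in (\ref{PolLower}) tends to $-\eta\int_Ba_c|D_v|^2dx$, which is negative definite. Let $\Pi_s$ be the orthogonal projection of $\mL^2(\R^2)^2$ onto divergence free fields. The Euler equation for $R_v$ gives $\Pi_s(aR_v)=-\Pi_s((\eta1_B+\psi_j/2)E_v)$. The Fourier transform of $\psi_jE_v$ concentrates around the four points $j(\pm1,\pm1)$, so that
\[
\|\Pi_s(\psi_jE_v)\|^2_{\mL^2}\longrightarrow\tfrac18\|E_v\|^2_{\mL^2(B)}.
\]
Since $\eta<1/10<1/(2\sqrt8)$, we get $\int a|R_v|^2dx\ge c|v|^2$ for large $j$, with $c>0$ independent of $\eta$. Choosing $\eta$ small and then $j$ large, we make $\Pol$ positive definite, and Theorem \ref{ThmExist} applies.
\end{proof}

\subsection{The cell problem}

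The description of the bottom of a periodic spectrum by a perturbed cell problem is standard in homogenization (see \textit{e.g.} \cite{BiSu04}). We use a version which involves no approximation. From now on, $\beta$ is small and $\tau\in[0;2\tau_0]$. The letters $c$, $C$ stand for positive constants independent of $\beta$ and $\tau$.

For a periodic field $U:\R^2\to\Cplx^3$, denote by $U_G$ its Fourier coefficients, $G$ running over the dual lattice. For $(k,\beta,s)\in\R^2\times\R\times\R$ close to zero, set
\[
\mathcal Z(k,\beta)\coloneqq\{U\,|\,U_0=0,\ (k+G,\beta)\cdot U_G=0\mbox{ for }G\ne0\},
\]
\[
b(U)\coloneqq\langle a_c|U|^2\rangle-s\sum_{G\ne0}\frac{|U_G|^2}{|k+G|^2+\beta^2}.
\]
The form $b$ is coercive on periodic $\mL^2$ fields. For $e\in\Cplx^3$, let $\Phi(k,\beta,s)e$ be its minimizer on $e+\mathcal Z(k,\beta)$, and let $(M(k,\beta,s)e,e)$ be the minimum. Since $|k+G|\ge c$ for $G\ne0$, the form $b$ and the orthogonal projection onto $\mathcal Z(k,\beta)$ depend smoothly on the parameters in operator norm. Hence $\Phi$ and the Hermitian matrix $M$ are smooth. Moreover, $M$ is non-increasing in $s$. At the origin, the third component decouples and we find
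\begin{equation}\label{Origin}
\Phi(0)(v,0)=(D_v,0),\qquad M(0)=\mathrm{diag}(\alpha,1/\eps_z).
\end{equation}

For $\kappa\in\R^2$ and $d\in\Cplx^2$, set $L_\kappa d\coloneqq(d,-\kappa\cdot d)\in\Cplx^3$. For $|\kappa|\le\beta^{-1/2}$, introduce the $2\times2$ Hermitian matrix
\begin{equation}\label{DefF}
F_{\beta,\tau}(\kappa)\coloneqq L_\kappa^\top\Big(M(\beta\kappa,\beta,\tau\beta^2)-\frac{\tau}{1+|\kappa|^2}\Big)L_\kappa.
\end{equation}
It is strictly decreasing in $\tau$. For $\beta=0$, (\ref{Origin}) yields
\begin{equation}\label{F0}
(F_{0,\tau_0}(\kappa)d,d)=((\alpha-\tau_0)d,d)+\frac{|\kappa\cdot d|^2}{\eps_z}+\frac{|\kappa\wedge d|^2}{\eps_t(1+|\kappa|^2)}.
\end{equation}
Decomposing $d$ along $\kappa$ and $\kappa^\perp$, one checks that the sum of the last two terms is at least $c_0|\kappa|^2(1+|\kappa|^2)^{-1}|L_\kappa d|^2$, with $c_0\coloneqq\min(1/\eps_z,1/\eps_t)$. Since $M=M(0)+O(\sqrt\beta)$ in (\ref{DefF}), we obtain
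\begin{equation}\label{FLower}
(F_{\beta,\tau}(\kappa)d,d)\ge((\alpha-\tau_0)d,d)+\Big(\frac{c_0|\kappa|^2+\tau_0-\tau}{1+|\kappa|^2}-C\sqrt\beta\Big)|L_\kappa d|^2.
\end{equation}

\subsection{Splitting of the fields}

To a square integrable function $d:\{|k|<\sqrt\beta\}\to\Cplx^2$, we associate the wave packet and the energy
\[
\mathcal Sd\coloneqq\int_{|k|<\sqrt\beta}e^{ik\cdot x}\,\Phi(k,\beta,\tau\beta^2)L_{k/\beta}\,d(k)\,\frac{dk}{4\pi^2},
\]
\[
f(d)\coloneqq\int_{|k|<\sqrt\beta}\big(F_{\beta,\tau}(k/\beta)d(k),d(k)\big)\,\frac{dk}{4\pi^2}.
\]
We also set $\bY_\beta\coloneqq\{\bR\in\bX_\beta\,|\,\hat\bR(\xi)=0\mbox{ for }|\xi|<\sqrt\beta\}$. From (\ref{Defq}), we have
\begin{equation}\label{RemainderEnergy}
0\le\int_{\R^2}a_c|\bR|^2\,dx-q^c_\tau(\bR)\le\tau\beta\,\|\bR\|^2_{\mL^2},\qquad\forall\bR\in\bY_\beta.
\end{equation}

\begin{lemma}\label{LemSplit}
The map $(d,\bR)\mapsto\bD=\mathcal Sd+\bR$, with $\bR\in\bY_\beta$, is a bijection onto $\bX_\beta$. There holds $q^c_\tau(\bD)=f(d)+q^c_\tau(\bR)$, and so
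\begin{equation}\label{Split}
q_\tau(\bD)=f(d)+q^c_\tau(\bR)+\int_B(a-a_c)|\mathcal Sd+\bR|^2\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The Floquet--Bloch transform represents $\bD$ by the periodic fields $U(k)$ with coefficients $U_G(k)=\hat\bD(k+G)$, $k$ in the Brillouin zone. It decomposes $q^c_\tau$ as an integral with respect to $dk/(4\pi^2)$. Let $|k|<\sqrt\beta$. The divergence condition means that $U_0=L_{k/\beta}d$ for a unique $d\in\Cplx^2$ and that $U-U_0\in\mathcal Z(k,\beta)$. Thus $U=\Phi U_0+Z$ with a unique $Z\in\mathcal Z(k,\beta)$, which proves the first assertion. The integrand of $q^c_\tau$ is
\[
b(U)-\frac{\tau\beta^2}{|k|^2+\beta^2}\,|U_0|^2\qquad\mbox{with }s=\tau\beta^2,
\]
and $b(U)=(MU_0,U_0)+b(Z)$ because $\Phi U_0$ is a minimizer. This gives the second one.
\end{proof}

By (\ref{RemainderEnergy}), $q^c_\tau$ is non-negative on $\bY_\beta$. Consequently,
\begin{equation}\label{CharTauc}
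\tau_c\mbox{ is the largest $\tau$ such that }F_{\beta,\tau}(\kappa)\ge0\mbox{ for all }|\kappa|\le\beta^{-1/2}.
\end{equation}
Together with (\ref{FLower}) and $F_{\beta,\tau}(0)=\alpha-\tau+O(\beta)$, this shows that $\tau_c=\tau_0+O(\sqrt\beta)$.

We shall need two more observations. First, the smoothness of $\Phi$ and (\ref{Origin}) give
\begin{equation}\label{Local}
\big\|e^{ik\cdot x}\Phi(k,\beta,\tau\beta^2)L_{\kappa}v-(D_v,0)\big\|_{\mL^2(B)}\le C(|\kappa|+\beta)|v|\qquad\mbox{for }k=\beta\kappa,\ |\kappa|\le1.
\end{equation}
Second, let $\bR^\beta_v$ be obtained from $(R_v,0)$ by removing the frequencies $|\xi|<\sqrt\beta$. Then
\begin{equation}\label{HighPass}
\bR^\beta_v\in\bY_\beta,\qquad\|\bR^\beta_v-(R_v,0)\|_{\mL^2}=o(1)|v|\quad\mbox{as }\beta\to0.
\end{equation}

\subsection{Proof of Theorem \ref{ThmExist}}\label{ParaProofExist}

Take $\tau=\tau_c$. By (\ref{CharTauc}) and compactness, there are $\kappa_\beta$ and a unit vector $v_\beta$ such that $F_{\beta,\tau_c}(\kappa_\beta)v_\beta=0$. Estimate (\ref{FLower}) shows that $|\kappa_\beta|$ and the distance from $v_\beta$ to $\Esp$ are $O(\beta^{1/4})$. The function $\kappa\mapsto(F_{\beta,\tau_c}(\kappa)v_\beta,v_\beta)$ is non-negative, vanishes at $\kappa_\beta$ and is uniformly bounded in $\mathscr{C}^2$ on the unit disk. Hence it is at most $C|\kappa-\kappa_\beta|^2$ there.

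Choose $d(k)=\varphi(k)v_\beta$, where $\varphi$ is proportional to $|k-\beta\kappa_\beta|^{-2}$ on the annulus $\rho<|k-\beta\kappa_\beta|<\beta^2$, vanishes elsewhere and has integral $4\pi^2$. Then $f(d)\le C\beta^{-2}/\log(\beta^2/\rho)$, and we fix $\rho$ so that $f(d)\le\beta$. Since $\varphi\ge0$, (\ref{Local}) gives $\mathcal Sd=(D_{v_\beta},0)+O(\beta^{1/4})$ in $\mL^2(B)$. Using (\ref{RemainderEnergy}), (\ref{Split}) and (\ref{HighPass}), we obtain
\[
q_{\tau_c}(\mathcal Sd+\bR^\beta_{v_\beta})=\mathcal J(v_\beta,R_{v_\beta})+o(1)=-\Pol(v_\beta)+o(1).
\]
This is negative for small $\beta$ because $\Pol$ is positive definite on $\Esp$.\hfill$\square$

\section{The converse and the number of guided modes}\label{SecCount}

\subsection{Statement of the result}

In this section, we assume that the cladding satisfies one of the following conditions.
\begin{itemize}
\item[(H1)] It is birefringent, \textit{i.e.} the two eigenvalues of $\alpha$ are distinct.
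\item[(H2)] The function $\eps_c$ is invariant under a rotation of order at least three whose linear part preserves $\Lambda$.
\end{itemize}
We have $\dim\Esp=1$ under (H1). Under (H2), the real symmetric matrix $\alpha$ commutes with the rotation, so that it is scalar and $\dim\Esp=2$. Condition (H2) covers homogeneous claddings as well as the usual triangular and square arrays of circular holes. No symmetry is required of the core. We set
\[
g\coloneqq\sqrt{\eps_t\eps_z}\quad\mbox{under (H1)},\qquad\qquad g\coloneqq\frac{\eps_t+\eps_z}2\quad\mbox{under (H2)}.
\]

\begin{theorem}\label{ThmCount}
Assume (H1) or (H2). Let $p_1\ge\dots\ge p_m$, $m=\dim\Esp$, be the eigenvalues of the restriction of $\Pol$ to $\Esp$. Then for $\beta>0$ small enough,
\begin{equation}\label{Count}
\#\{j\,|\,p_j>0\}\le N(\beta)\le\#\{j\,|\,p_j\ge0\}.
\end{equation}
Moreover, for each $j$ such that $p_j>0$, there holds
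\begin{equation}\label{Asympt}
\lim_{\beta\to0}\ \beta^2\log\big(\lambda_c(\beta)-\lambda_j(\beta)\big)=-\frac{4\pi}{g\,p_j}.
\end{equation}
\end{theorem}

\begin{remark}
Thus $p_1\ge0$ is necessary and $p_1>0$ is sufficient for the absence of cut-off. If $p_1<0$, the fibre guides no mode at long wavelengths. Under (H1), it guides at most one, in agreement with the single-polarization designs of \cite{LeAJ08b}.
\end{remark}

\begin{remark}
For a rod of radius $r$ and permittivity $\eps_1>\eps_c$ in a homogeneous cladding, Remark \ref{RmkElec} gives $gp_1=gp_2=2\pi r^2(\eps_1-\eps_c)/(\eps_1+\eps_c)$. Then (\ref{Asympt}) is the law which is classically deduced from the Bessel dispersion relation \cite{SnLo83}.
\end{remark}

\subsection{The bottom of the spectrum of the cladding}

\begin{lemma}\label{LemEdge}
Assume (H1) or (H2). Let $P_\beta$ be the orthogonal projection onto $\ker F_{\beta,\tau_c}(0)$ and set $P_\beta^\perp\coloneqq\mathrm{Id}-P_\beta$. As $\beta\to0$, $P_\beta$ converges to the orthogonal projection onto $\Esp$. For small $\beta$ and $\tau\le\tau_c$, we have
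\begin{equation}\label{Coercive}
(F_{\beta,\tau}(\kappa)d,d)\ge\begin{cases}c\,(|P_\beta^\perp d|^2+|\kappa|^2|d|^2)&\mbox{for }|\kappa|\le1,\\ c\,|L_\kappa d|^2&\mbox{for }1\le|\kappa|\le\beta^{-1/2}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The second line of (\ref{Coercive}) follows from (\ref{FLower}), and holds for all $\tau\le\tau_0+O(\sqrt\beta)$. To prove the first one, we use symmetries. Let $\sigma\coloneqq\mathrm{diag}(1,1,-1)$. The map $U\mapsto\sigma\overline U$ sends $\mathcal Z(k,\beta)$ onto $\mathcal Z(-k,\beta)$ and exchanges the corresponding forms $b$. Since $\sigma\overline{L_\kappa d}=L_{-\kappa}\overline d$, we get
\[
F_{\beta,\tau}(-\kappa)=\overline{F_{\beta,\tau}(\kappa)}.
\]
Therefore $F_{\beta,\tau}(0)$ is real symmetric, and the linear term of the Taylor expansion at $\kappa=0$ is $i(\gamma\cdot\kappa)\mathsf J$. Here $\gamma\in\R^2$ and $\mathsf J$ is the rotation of angle $\pi/2$. Under (H2), if $\mathcal R$ is the linear part of the symmetry, rotating the fields gives in addition $F_{\beta,\tau}(\mathcal R\kappa)=\mathcal RF_{\beta,\tau}(\kappa)\mathcal R^{-1}$. Then $F_{\beta,\tau}(0)$ is scalar, and $\gamma=0$ because $\mathcal R$ commutes with $\mathsf J$.

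Let $\tau_\ast=\tau_0+O(\beta)$ be the value for which the smallest eigenvalue of $K_\beta\coloneqq F_{\beta,\tau_\ast}(0)$ is zero, and let $P$ be the orthogonal projection onto $\ker K_\beta$. Under (H1), $\ker K_\beta$ is spanned by a real vector, so that $P\mathsf JP=0$. Under (H2), $P=\mathrm{Id}$. In both cases $P$ tends to the projection onto $\Esp$, and $K_\beta\ge cP^\perp$. The difference $F_{\beta,\tau_\ast}-F_{0,\tau_0}$ is $O(\beta)$ in $\mathscr{C}^2$ on the unit disk. Hence, for $|\kappa|\le1$,
\begin{equation}\label{Taylor}
F_{\beta,\tau_\ast}(\kappa)=K_\beta+\big(F_{0,\tau_0}(\kappa)-F_{0,\tau_0}(0)\big)+i(\gamma\cdot\kappa)\mathsf J+O(\beta|\kappa|^2),
\end{equation}
with $\gamma=O(\beta)$. In both cases,
\begin{equation}\label{Linear}
|(\gamma\cdot\kappa)(\mathsf Jd,d)|\le C\beta\,|\kappa|\,|d|\,|P^\perp d|.
\end{equation}
By (\ref{F0}), the second term in (\ref{Taylor}) is at least $c_0|\kappa|^2/2$. This proves (\ref{Coercive}) for $\tau=\tau_\ast$, with $P$ in place of $P_\beta$. In particular $F_{\beta,\tau_\ast}\ge0$, whereas $F_{\beta,\tau}(0)$ has a negative eigenvalue for $\tau>\tau_\ast$. From (\ref{CharTauc}), we infer that $\tau_\ast=\tau_c$ and $P=P_\beta$. The estimate for $\tau<\tau_c$ follows by monotonicity.
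\end{proof}

For $t>0$ small, define on $\mathrm{ran}\,P_\beta$ the positive definite matrix
\[
\Gamma(\beta,t)\coloneqq\frac{\beta^2}{4\pi^2}\int_{|\kappa|<1}P_\beta\,F_{\beta,\tau_c-t}(\kappa)^{-1}P_\beta\,d\kappa.
\]

\begin{lemma}\label{LemGamma}
As $(\beta,t)\to(0,0)$, we have $\displaystyle\Gamma(\beta,t)=\frac{g\beta^2}{4\pi}\log(1/t)\,\big(\mathrm{Id}+o(1)\big)$.
\end{lemma}

\noindent This computation is deferred to the Appendix.

\subsection{Reduction to a problem of finite dimension}

Seen from the core, a wave packet is described by the single vector
\[
v(d)\coloneqq P_\beta\int_{|k|<\beta}d(k)\,\frac{dk}{4\pi^2}.
\]

\begin{lemma}\label{LemReduc}
Assume (H1) or (H2). There is $\eta=\eta(\beta)$, tending to zero with $\beta$, such that for all $\tau\le\tau_c$, all $d$ and all $\bR\in\bY_\beta$, we have, with $v=v(d)$,
\begin{align}
q_\tau(\mathcal Sd+\bR)&\ge(1-\eta)f(d)-\Pol(v)-\eta|v|^2,\label{Low}\\
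q_\tau(\mathcal Sd+\bR^\beta_v)&\le(1+\eta)f(d)-\Pol(v)+\eta|v|^2.\label{Up}
\end{align}
\end{lemma}

\begin{proof}
The map $T(k)\coloneqq e^{ik\cdot x}\Phi(k,\beta,\tau\beta^2)$, from $\Cplx^3$ to $\mL^2(B)^3$, is uniformly bounded and uniformly Lipschitz in $k$. Write $k=\beta\kappa$ and $F=F_{\beta,\tau}(\kappa)$. For $|\kappa|<1$, (\ref{Coercive}) gives
\[
\|T(k)L_\kappa d-T(0)(P_\beta d,0)\|_{\mL^2(B)}\le C(|\kappa||d|+|P^\perp_\beta d|)\le C(Fd,d)^{1/2}.
\]
For $1\le|\kappa|\le\beta^{-1/2}$, it gives $\|T(k)L_\kappa d\|_{\mL^2(B)}\le C(Fd,d)^{1/2}$. We integrate over the disk $|k|<\sqrt\beta$, whose area is $\pi\beta$, and apply the Cauchy--Schwarz inequality. Using also (\ref{Local}) at $k=0$, we find
\[
\|\mathcal Sd-(D_v,0)\|_{\mL^2(B)}\le C\sqrt\beta\,\big(f(d)^{1/2}+|v|\big).
\]

Now write $\bR=(R'+R'',R_3)$, where $R'$ is divergence free and $R''$ is curl free. The condition $\div_\beta\bR=0$ implies $|\hat R''|=\beta|\hat R_3|/|\xi|\le\sqrt\beta\,|\hat R_3|$. Inserting these two estimates and (\ref{RemainderEnergy}) in (\ref{Split}), we arrive at
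\begin{multline}\label{TwoSided}
\Big|q_\tau(\mathcal Sd+\bR)-f(d)-\mathcal J(v,R')-\int_{\R^2}a|R_3|^2\,dx\Big|\\
\le C\sqrt\beta\,\big(f(d)+|v|^2+\|R'\|^2_{\mL^2}+\|R_3\|^2_{\mL^2}\big).
\end{multline}
We have $\|R'\|^2_{\mL^2}\le2\|R'-R_v\|^2_{\mL^2}+C|v|^2$. Thanks to (\ref{Square}), the terms of the right-hand side which involve $R'-R_v$ and $R_3$ can be absorbed for small $\beta$. This proves (\ref{Low}). Estimate (\ref{Up}) follows from (\ref{TwoSided}), (\ref{Square}) and (\ref{HighPass}).
\end{proof}

\subsection{Proof of Theorem \ref{ThmCount}}

Let $V$ be a subspace where $q_{\tau_c}$ is negative definite. Since $f\ge0$, (\ref{Low}) shows that $\Pol(v)+\eta|v|^2>0$ for every non-zero element $\mathcal Sd+\bR$ of $V$. Hence $V$ is mapped injectively onto a subspace of $\mathrm{ran}\,P_\beta$ where $\Pol+\eta$ is positive definite. By Lemma \ref{LemEdge}, the eigenvalues of $\Pol+\eta$ on $\mathrm{ran}\,P_\beta$ converge to the $p_j$. This gives the upper bound in (\ref{Count}).

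Next take $\tau=\tau_c-t$ with $t>0$, and write $\Gamma=\Gamma(\beta,t)$. For $v\in\mathrm{ran}\,P_\beta$, the Cauchy--Schwarz inequality gives
\[
\min\{f(d)\,|\,v(d)=v\}=(\Gamma^{-1}v,v).
\]
The minimum is attained at $d(k)=1_{|k|<\beta}\,F_{\beta,\tau}(k/\beta)^{-1}\Gamma^{-1}v$, which is linear in $v$. Therefore Lemma \ref{LemReduc} implies
\begin{equation}\label{Sandwich}
n_-\big((1+\eta)\Gamma^{-1}-\Pol+\eta\big)\le n_-(q_\tau)\le n_-\big((1-\eta)\Gamma^{-1}-\Pol-\eta\big),
\end{equation}
where the two extreme forms act on $\mathrm{ran}\,P_\beta$.

Fix $\ell>0$ and choose $t=e^{-\ell/\beta^2}$. By Lemma \ref{LemGamma}, the eigenvalues of both extreme forms in (\ref{Sandwich}) converge to the numbers $4\pi/(g\ell)-p_j$. Let $j$ be such that $p_j>0$. If $\ell>4\pi/(gp_j)$, then $n_-(q_\tau)\ge j$ for small $\beta$. So $\lambda_j(\beta)$ exists and
\[
\lambda_c(\beta)-\lambda_j(\beta)>\beta^2e^{-\ell/\beta^2}.
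\]
This proves the lower bound in (\ref{Count}). If $\ell<4\pi/(gp_j)$, then $n_-(q_\tau)<j$ for small $\beta$, which means that $\lambda_c(\beta)-\lambda_j(\beta)\le\beta^2e^{-\ell/\beta^2}$. The last two estimates give (\ref{Asympt}).\hfill$\square$

\section{Concluding remarks}\label{SecConclusion}

We have shown that long-wave guiding in a microstructured fibre is decided by an electrostatic quantity. Two borderline situations are not settled by our results.

-- When some $p_j$ vanishes and the cladding is not homogeneous, the two bounds in (\ref{Count}) differ. Proposition \ref{PropHomo} says that the upper one is attained for homogeneous claddings and non-trivial cores. In the periodic case, the attractive term used in its proof competes with the dependence of the cladding mode on $\beta$, and we do not know which one prevails.

-- If $\alpha$ happens to be scalar although (H2) fails, Theorem \ref{ThmExist} applies but we have no converse. The term $i(\gamma\cdot\kappa)\mathsf J$ in (\ref{Taylor}) may then move the bottom of the spectrum away from $\kappa=0$. Does (\ref{Count}) remain true with $\Esp$ replaced by a suitable subspace?

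\section{Appendix}

\begin{proof}[Proof of Lemma \ref{LemGamma}]
Define the matrix $Q(\kappa)$ by $(Q(\kappa)d,d)=|\kappa\cdot d|^2/\eps_z+|\kappa\wedge d|^2/\eps_t$ and set
\[
F^\sharp(\kappa)\coloneqq P_\beta(Q(\kappa)+t)P_\beta+K_\beta+tP_\beta^\perp.
\]
This matrix commutes with $P_\beta$ and satisfies $(F^\sharp d,d)\ge c\,(|P^\perp_\beta d|^2+(|\kappa|^2+t)|d|^2)$ for $|\kappa|\le1$. From (\ref{DefF}), (\ref{F0}) and (\ref{Taylor}), we have
\[
F_{\beta,\tau_c-t}(\kappa)=K_\beta+Q(\kappa)+t+i(\gamma\cdot\kappa)\mathsf J+O\big((\beta+|\kappa|^2)(|\kappa|^2+t)\big).
\]
Moreover, $|((Q-P_\beta QP_\beta)d,d)|\le C|\kappa|^2|d|\,|P^\perp_\beta d|$. Fix a small $r>0$. With (\ref{Linear}), we deduce that
\[
(1-C(r+\beta))F^\sharp(\kappa)\le F_{\beta,\tau_c-t}(\kappa)\le(1+C(r+\beta))F^\sharp(\kappa)\qquad\mbox{for }|\kappa|\le r.
\]
Similar inequalities hold for the inverses. By (\ref{Coercive}), the region $r<|\kappa|<1$ contributes to the integral a quantity which is bounded independently of $\beta$ and $t$.

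For $\theta$ on the unit circle, let $S(\theta)$ be the restriction of $P_\beta Q(\theta)P_\beta$ to $\mathrm{ran}\,P_\beta$. In polar coordinates,
\[
\int_{|\kappa|<r}P_\beta F^\sharp(\kappa)^{-1}P_\beta\,d\kappa=\frac12\int S(\theta)^{-1}\log\Big(1+\frac{r^2S(\theta)}t\Big)\,d\theta=\frac{\log(1/t)}2\int S(\theta)^{-1}d\theta+O_r(1).
\]
Under (H1), measuring the angle $\phi$ from the direction of $\Esp$, we see that the last integral converges to
\[
\int_0^{2\pi}\Big(\frac{\cos^2\phi}{\eps_z}+\frac{\sin^2\phi}{\eps_t}\Big)^{-1}d\phi=2\pi\sqrt{\eps_t\eps_z}.
\]
Under (H2), $S(\theta)^{-1}=\eps_z\,\theta\theta^\top+\eps_t(\mathrm{Id}-\theta\theta^\top)$, whose integral is $\pi(\eps_t+\eps_z)\mathrm{Id}$. In both cases we find $2\pi g$. It remains to let $(\beta,t)\to(0,0)$, and then $r\to0$.
\end{proof}

\end{document}
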